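# Exact Entanglement Wedge Cross-section and Its Critical Exponents in Holographic Massive Gravity Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the entanglement wedge cross-section (EWCS) of two strips of arbitrary widths by quadratures, and apply the solution to the van der Waals transition of holographic massive gravity. Earlier numerical studies concluded that the EWCS and the mutual information (MI) vary oppositely with temperature regardless of the configuration, and that all geometric quantities have critical exponent $1/3$. We prove that both conclusions depend on the configuration. For narrow strips the two measures decrease together. For wide, nearby strips there are three regimes, whose boundaries we determine exactly, and the behavior is opposite only in the middle one. Whenever the graviton mass coupling $\alpha$ is non-negative, the leading critical amplitude of the EWCS vanishes on a surface in configuration space. On an open part of this surface the exponent is exactly $2/3$. This also holds in Einstein-Born-Infeld massive gravity. In the Maxwell theory with $\alpha\ge0$, every first-order transition has a surface of configurations on which the EWCS does not jump.

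## I. Introduction

Entanglement is a useful probe of strongly correlated matter, and holography turns its computation into geometry. The holographic entanglement entropy (HEE) is the area of a minimal surface [1]. For mixed states one also uses the mutual information (MI) and the entanglement wedge cross-section (EWCS). The latter has been related to the entanglement of purification [2, 3] and to the reflected entropy [4].

For two strips of equal width the EWCS is a radial integral, and it has been expanded at low and high temperature [5, 6]. Near the vacuum it decreases with the energy density [5, 7], as does the MI [7, 8]. Unequal strips in higher-dimensional black branes have been treated numerically, from [9] to recent work [10, 11].

Massive gravity describes momentum dissipation [12], and its black branes undergo a van der Waals transition [13] that is visible in the HEE [14]. Liu, Niu, Shi and Zhang [15] computed the MI and EWCS across this transition. They found that both jump at the first-order transition and that they vary oppositely with temperature, independently of the configuration. They also argued, by linearizing in the metric, that every geometric quantity has critical exponent $1/3$. Yang, Wu and Liu [10] recently reported the same exponent, and a configuration-independent EWCS, in Einstein-Born-Infeld (EBI) massive gravity.

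The linearization gives $1/3$ only if the linear coefficient is nonzero. The goal of this paper is to compute that coefficient. We consider strips of widths $a$ and $c$ at separation $b$, and obtain the following results.

1. The EWCS and its response to the mass are given for all $(a,b,c)$ by (27) and (29).
2. The HEE increases with temperature and has exponent $1/3$ at every width.
3. The MI and EWCS both decrease with temperature for small configurations of any shape. For wide, nearby strips at the critical point, their signs are fixed by two sharp thresholds in the couplings (Table I).
4. At every critical point with $\alpha\ge0$, in both the Maxwell and the EBI theory, there is a two-parameter family of configurations whose EWCS has exponent exactly $2/3$. In the Maxwell theory the MI also has such a family when $\alpha$ is large.
5. At every first-order transition of the Maxwell theory with $\alpha\ge0$, the jump of the EWCS changes sign across a surface of configurations.

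Limitations of entanglement probes at thermal transitions were studied numerically in a different model in [16]. All results here are analytic.

Sec. II introduces the model. We treat the HEE in Sec. III, the MI in Sec. IV and the EWCS in Sec. V. Sec. VI derives the exponents, and Sec. VII contains a discussion.

## II. Holographic Massive Gravity Theory

We use the four-dimensional planar black brane of [13] in the conventions of [15],

$$ds^2=-f\,dx_0^2+\frac{dr^2}{f}+r^2(dx^2+dy^2),\qquad f=\frac{2\,[m(r)-M]}{r},\tag{1}$$

$$2m(r)=r^3+\alpha r^2+\beta r+\frac{Q^2}{4r}.\tag{2}$$

Here $Q$ is the charge, and $\alpha,\beta$ come from the graviton potential. The horizon satisfies $m(r_h)=M$, and the effective entropy density is $s=\pi r_h^2$. The temperature is given by $2\pi T=\tau(r_h)$, where

$$\tau(r)\equiv\frac{m'(r)}{r}=\frac12\left[3r+2\alpha+\frac{\beta-\psi(r^2)}{r}\right],\qquad \psi(p)=\frac{Q^2}{4p}.\tag{3}$$

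After renaming its parameters, the EBI brane of [10] has the same form (1), (3), with

$$\psi(p)=K\left(\sqrt{p^2+q^2}-p\right),\qquad K,q>0.\tag{4}$$

The couplings, the charge, the widths measured in $x$, and the cutoff $r=\Lambda$ are held fixed throughout. The geometry then depends on the state only through $M$, and **a dot denotes $d/dM$**. A rescaling of the coordinates lets us set any one radius to 1.

We call a state *regular* if

$$f'(r)>0\quad\text{for all } r\ge r_h.\tag{5}$$

This is an open condition on $M$. It holds in the Maxwell theory when $\alpha,\beta\ge0$ and $T>0$, because $r^3f'=2r^4+\alpha r^3+2Mr-Q^2/2$ is then increasing. It also holds in either theory if $\tau$ is positive and non-decreasing for $r\ge r_h$, because $f'=2\tau-2r^{-2}\int_{r_h}^r\tau(r')r'dr'>\tau$.

First, consider the first-order transition of the Maxwell theory, with $\beta>3Q>0$ and $\alpha\ge0$. Define $r_s<r_l$ by $2r_sr_l=Q$ and $r_s^2+4r_sr_l+r_l^2=\beta$. Then

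$$2m(r)-\tau_0r^2=\text{const}+\frac{(r-r_s)^2(r-r_l)^2}{r},\qquad \tau_0=\alpha+2(r_s+r_l).\tag{6}$$

At $2\pi T=\tau_0$ the free energy $M-Ts$ therefore has degenerate minima at $r_s$ and $r_l$. Setting $r_l=1$ and differentiating (6) gives

$$\tau_0-\tau=\frac{(r-r_s)(1-r)\,[3r^2-(1+r_s)r-r_s]}{2r^3}.$$

For $r_s\le r\le1$ we have $(r-r_s)/r\le1-r_s$, and the bracket is at most $r(3r-1)$. Since $\tau_0\ge2$,

$$1-\frac{\tau}{\tau_0}\le(1-r_s)\frac{(1-r)(3r-1)_+}{4r}\le1-\frac{\sqrt3}{2}<\frac17,\tag{7}$$

where $(\cdot)_+$ is the positive part. In particular, all states between the two phases are regular.

Now consider a critical point $r_h=r_c$ of either theory, where $\tau_c>0$ and $\tau'=\tau''=0<\tau'''$. With $p=r^2$ we have $2r^2\tau'=3p-\beta+Z(p)$, where $Z=\psi-2p\psi'$. This expression has a double zero at $p=r_c^2$, with $Z''>0$ there.

In the Maxwell theory $Z=3Q^2/4p$. In the EBI theory $Z''=3Kq^2(p^2-q^2)(p^2+q^2)^{-5/2}$. In both cases $Z''$ stays positive for $p\ge r_c^2$, and then $Z'<0$ because $Z'(\infty)=0$. Hence

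$$0\le2r^2\tau'(r)\le3(r^2-r_c^2)\qquad(r\ge r_c),\tag{8}$$

and the critical state is regular. Inverting $\tau(r_h)=2\pi T$ gives a convergent series in the real cube root of $T-T_c$,

$$M-M_c=A_0\,(T-T_c)^{1/3}+\cdots,\qquad A_0=r_c\tau_c\left(\frac{12\pi}{\tau'''(r_c)}\right)^{1/3}>0.\tag{9}$$

Finally, we introduce a compact radial variable $t\in[0,1]$ and a positive function $W$ by

$$r=r_h\frac{1+t}{1-t},\qquad f=\frac{4\tau(r_h)\,r_h\,t\,W(t)}{(1-t^2)^2},\qquad W(0)=1.\tag{10}$$

In the Maxwell theory $W=(U_0+U_1t+U_2t^2+U_3t^3)/U_0$. With $\hat\alpha=\alpha/r_h$, $\hat\beta=\beta/r_h^2$ and $\hat q=Q^2/4r_h^4$, the coefficients are

$$\begin{aligned}U_0&=3+2\hat\alpha+\hat\beta-\hat q=2\tau(r_h)/r_h,& U_1&=3-\hat\beta+3\hat q=2\tau'(r_h),\\ U_2&=1-2\hat\alpha-\hat\beta-3\hat q,& U_3&=1+\hat\beta+\hat q.\end{aligned}\tag{11}$$

At its critical point $\beta=3Q$ and $r_c^2=Q/2$, so that

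$$W=1-t^2+kt^3,\qquad k\equiv\frac{4r_c}{\tau_c}=\frac{4r_c}{\alpha+4r_c}\in(0,\infty).\tag{12}$$

Thus the single number $k$ labels all Maxwell critical geometries, and $\alpha\ge0$ means $k\le1$.

## III. The Holographic entanglement entropy

We quote areas per unit length in $y$ and drop the factor $1/4G_N$. The area of a $y$-invariant surface is the length of its profile in the metric

$$dl^2=N(p)^2dp^2+p^2dx^2,\qquad p=r^2,\quad N=\frac1{2\sqrt f}.\tag{13}$$

Any other surface has area at least the $y$-integral of the lengths of its sections, so invariant surfaces suffice. For a regular state the function

$$\kappa\equiv-\frac{N'(p)}{p}=\frac{f'}{8r^3f^{3/2}}$$

is positive, and the Gaussian curvature $-f'/r^3$ of (13) is negative. Doubling (13) across the horizon gives a complete, simply connected surface of negative curvature. On such a surface all geodesics minimize length, and the distance between points on two geodesics is jointly convex in their arclength parameters (Chapters II.1, II.2 and II.4 of [17]).

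A unit-speed geodesic has conserved momentum $p^2dx/dl$. To use this, we introduce an auxiliary plane and lift its curves to the bulk by

$$(u,j)=(p\cos\theta,\;p\sin\theta),\qquad dx=N\,d\theta.\tag{14}$$

In the orthonormal frame along $(x,p)$ there are two simple lifts.

- A vertical line $u=p_*$ has $dl=N|dj|$ and unit tangent $\pm(\cos\theta,\sin\theta)$. It lifts to a geodesic of momentum $p_*$.
- A horizontal line $j=J$ has $dl=N|du|$ and unit tangent $\pm(\sin\theta,-\cos\theta)$. It lifts to a geodesic of momentum $J$.

The first is the minimal surface with turning point $p_*$. Its width is

$$w=\int_{-\pi/2}^{\pi/2}N(p_*\sec\theta)\,d\theta=\iint_{u>p_*}\kappa\,du\,dj.\tag{15}$$

This decreases from $\infty$ to $0$, with nonzero derivative, as $p_*$ runs from $p_h=r_h^2$ to $\infty$. Since $f/r^2$ is analytic in $1/r$ and $M$, the turning point $p_*(w,M)$ is unique and analytic. Up to terms vanishing as $\Lambda\to\infty$, the HEE is

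$$S(w)=p_*w+2\int_{p_*}^{\Lambda^2}N\sqrt{1-p_*^2/p^2}\,dp.\tag{16}$$

By (15), this expression is stationary in $p_*$. Using $\dot N=N/(rf)$, we obtain

$$\partial_wS=p_*,\qquad \dot S=2\int_{p_*}^\infty\frac{N}{rf}\sqrt{1-p_*^2/p^2}\,dp>0.\tag{17}$$

The mass increases with $T$ along the stable branch, so *the HEE increases with temperature at every width*. The decrease reported for narrow strips in [15] cannot occur when the width and the subtraction are independent of the state.

Next, we record the two limits needed later. Let $C_n=\int_0^{\pi/2}\cos^n\theta\,d\theta$ and

$$\eta=\int_0^1\frac{dt}{\sqrt{1-t^4}}=1.31102\ldots,$$

which is half the lemniscate constant. Then $C_{-1/2}=2\eta$ and $C_{1/2}=\pi/2\eta$.

For narrow strips, put $z_*=p_*^{-1/2}$. Equation (15) gives $w=C_{1/2}z_*[1+O(z_*)]$ and

$$v(p_*)\equiv\dot p_*=\frac{\int\dot N\,d\theta}{\int(-N')\sec\theta\,d\theta}=\eta\,z_*\,[1+O(z_*)].\tag{18}$$

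The remainders are analytic in $z_*$ and $M$, so they may be differentiated.

For wide strips, put $Y=p^2-p_h^2$ and $Y_*=p_*^2-p_h^2$. Then (15) reads

$$w=p_*\int_{-\infty}^\infty\frac{h(Y_*+j^2)}{\sqrt{Y_*+j^2}}\,dj,$$

where $h(Y)=\sqrt Y N/p^2$ is analytic at $Y=0$. Fix a small $\delta$. The region $|j|>\delta$ contributes an analytic function of $Y_*$. In the remaining region we expand $h$ and use $L_n=\int_{-\delta}^\delta(Y_*+j^2)^{n-1/2}dj$, which obey

$$L_0=2\ln\left(\delta+\sqrt{\delta^2+Y_*}\right)-\ln Y_*,\qquad nL_n=\delta(\delta^2+Y_*)^{n-1/2}+\left(n-\tfrac12\right)Y_*L_{n-1}.$$

For complex $|Y_*|<\delta^2/2$, both the coefficient of $\ln Y_*$ in $L_n$ and the rest of $L_n$ are analytic and $O((2\delta^2)^n)$. The series therefore converges, and

$$w=-\left(\lambda^{-1}+Y_*h_1\right)\ln Y_*+h_2,\qquad \lambda=\frac1{p_hh(0)}=\sqrt{4\pi Tr_h},\tag{19}$$

with $h_1,h_2$ analytic in $(Y_*,M)$. Substituting $Y_*=e^{\chi-\lambda w}$ gives $\chi/\lambda=h_2+h_1Y_*(\lambda w-\chi)$. By the implicit function theorem, $\chi$ is analytic in $e^{-\lambda w}$, $we^{-\lambda w}$ and $M$. Hence

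$$p_*-p_h=e^{-\lambda w}\,\Xi(e^{-\lambda w},we^{-\lambda w},M),\tag{20}$$

where $\Xi$ is analytic and $\Xi_0\equiv\Xi(0,0,M)>0$. Equations (16) and (17) now give

$$S=p_hw+B-R(w),\qquad B=2\int_{r_h}^\Lambda\sqrt{\frac{r^4-r_h^4}{r^2f}}\,dr,\qquad R=\int_w^\infty(p_*-p_h)\,dw',\tag{21}$$

$$\partial_M^nR=\frac{\Xi_0}{\lambda}e^{-\lambda w}\left[(-\dot\lambda w)^n+O(w^{n-1})\right],\qquad n=1,2.\tag{22}$$

The split of $S$ into a thermal term and an area term $B$ is well known [8, 18]. Equation (22) controls the mass derivatives of the remainder.

## IV. The holographic mutual information

The MI is

$$I=S(a)+S(c)-S(b)-S(a+b+c)\tag{23}$$

when this is positive, which is when the entanglement wedge is connected. The right-hand side decreases with $b$ and diverges as $b\to0$. The configurations with $I>0$ thus form a connected open set $\mathcal C=\{0<b<b_{\max}(a,c)\}$. We always work in $\mathcal C$, where $I$ is analytic in $(a,b,c,M)$.

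First, take $a+b+c$ small. By (17) and (18), $\dot S(w)=\int_0^wv\,dw'$ is convex for small $w$. It is therefore superadditive, and $\dot I<0$ for every shape.

Now take the *wide limit*, by which we mean $a,c\to\infty$ at any relative rate, followed by $b\to0$. From (21) and (22),

$$\dot I=\dot B-\dot S(b)-\dot p_hb-\dot R(a)-\dot R(c)+\dot R(a+b+c)\;\longrightarrow\;\dot B.\tag{24}$$

We evaluate $\dot B$ at a Maxwell critical point with $r_c=1$, where $\dot r_h=1/\tau_c$. The integrand of $B$ is analytic at the horizon, so Leibniz's rule gives

$$\dot B=-\frac{2\sqrt2}{\tau_c^{3/2}}+\int_1^\infty\left[\frac{2\sqrt{r^4-1}}{r^2f^{3/2}}-\frac{4}{\tau_c\,r\sqrt{(r^4-1)f}}\right]dr.\tag{25}$$

Inserting (10) and (12), we find $\dot B=\sqrt2\,\tau_c^{-3/2}\,\mathcal G(k)$, with

$$\mathcal G(k)=-2+\int_0^1\frac{2(1-t^2)-kt^2(1-t)^2}{\sqrt{1+t^2}\;W^{3/2}}\,dt.\tag{26}$$

Three observations fix its sign.

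- At $k=0$ we have $\mathcal G=2\eta-2>0$.
- For $0\le k\le1$ the numerator is non-negative and decreases with $k$, while $W$ increases. So $\mathcal G$ is strictly decreasing there.
- For $k\ge1/2$ we have $(1+t^2)W=1+t^3[k(1+t^2)-t]\ge1$. The numerator equals $2W-kt^2(1+t^2)<2W$. The integrand is then less than 2, so $\mathcal G<0$.

Hence $\mathcal G$ has exactly one zero $k_I$, and $0<k_I<1/2$.

In summary, the MI of narrow strips decreases with temperature. In the wide limit at the critical point, it decreases if $k>k_I$ and increases if $k<k_I$.

## V. The entanglement wedge minimum cross-section

The connected wedge is bounded by two geodesics $\gamma_1,\gamma_2$ of (13), with turning points $p_1=p_*(b)$ and $p_2=p_*(a+b+c)<p_1$. The EWCS $E_W$ is the distance between them. The minimal section is perpendicular to both, a property on which the algorithm of [15] is based. Conversely, a common perpendicular is a critical point of a convex function, so it gives the global minimum.

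### A. The exact solution

By Sec. III, vertical and horizontal lines of the $(u,j)$ plane lift to mutually perpendicular geodesics. Start at the boundary point where $\gamma_1$ meets the strip of width $c$, and lift the following path. It descends $u=p_1$ from $j=\infty$ to $j=J$, crosses horizontally to $u=p_2$, and ascends to $j=\infty$.

By Stokes' theorem, the total displacement $\int N\,d\theta$ is the integral of $\kappa$ over the enclosed region. The last leg lies on $\gamma_2$ exactly when this displacement equals $c$. The horizontal leg is then the common perpendicular. Therefore

$$\boxed{\;E_W=\int_{p_2}^{p_1}N\!\left(\sqrt{u^2+J^2}\right)du,\qquad c=\int_{p_2}^{p_1}\!du\int_J^\infty\!dj\;\kappa\!\left(\sqrt{u^2+j^2}\right).\;}\tag{27}$$

By (15), the second integral decreases strictly from $a+c$ to $0$ as $J$ runs over the real line. So $J$ exists and is unique, and $E_W$ is analytic in $(a,b,c,M)$. We take $c\le a$ from now on, which means $J\ge0$.

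For $a=c$ we have $J=0$, and we recover the known result [5, 6]

$$E_W=D(2a+b)-D(b),\qquad D(w)\equiv\int_{p_*(w)}^{\Lambda^2}N\,dp.$$

The derivation applies unchanged in $n+2$ dimensions, with $p=r^n$ and $N=1/(n\sqrt f)$. As a check, pure AdS$_3$ has $N=1/p$. Then (27) gives $\cosh E_W=1+2ac/[b(a+b+c)]$, in agreement with [2].

Since $j\kappa=-\partial_jN$, we can also write (27) as

$$E_W=\min_J\left[Jc+\int_{p_2}^{p_1}du\int dj\,(j-J)_+\,\kappa\right].\tag{28}$$

The bracket is convex in $J$, and its stationarity condition is the second equation in (27). We may therefore differentiate at fixed $J$, which gives

$$\dot E_W=\int_{p_2}^{p_1}du\int_0^\infty dj\,(j-J)_+\,\sigma,\qquad \sigma(u,j)\equiv\dot\kappa+\partial_u\left[v(u)\kappa\right].\tag{29}$$

Differentiating (15) in $M$ at fixed $w$, and then in $p_*$, gives the sum rule $\int_0^\infty\sigma\,dj=0$ for every $u$.

### B. Narrow strips

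Put $\xi=\sqrt{\cos\theta}\in[0,1]$, so that $1/r=\xi/\sqrt u$. At large $r$ we have $\kappa\simeq r^{-5}/4$ and $\dot\kappa/\kappa\simeq4r^{-3}$. Together with (18), this gives

$$\frac{u^{3/2}\sigma}{\kappa}=4\xi^3-\frac\eta2-\frac{5\eta}2\xi^4+O(u^{-1/2}).\tag{30}$$

The remainder and its $\xi$-derivative are uniformly small on $[0,1]$.

The polynomial in (30) starts at $-\eta/2$, rises to a single maximum, and ends at $4-3\eta>0$. It has exactly one zero in $[0,1]$, and this zero is simple. For large $u$, therefore, $\sigma$ is positive below some $j_0(u)$ and negative above it. By the sum rule,

$$\int_0^\infty(j-J)_+\,\sigma\,dj=\int_0^\infty\left[(j-J)_+-(j_0-J)_+\right]\sigma\,dj<0.$$

Hence *$\dot E_W<0$ for all configurations with sufficiently small $a+b+c$*. The bound on $a+b+c$ is independent of the shape, and is uniform on compact intervals of regular states. This extends the equal-width result of [5, 7].

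### C. Wide strips

Let $a\ge c\to\infty$ at fixed $b$. Then $p_2\to p_h$. Also $J\to0$, because $\kappa$ is integrable over $\{u>p_h,\ j>J\}$ for each $J>0$.

Change variable in (28) to $X=\sqrt{u^2-p_h^2}$, so that $\kappa\,du=\tilde\kappa\,dX$ with $\tilde\kappa=\kappa X/u$. Then

$$\dot E_W=\int_{X_2}^{X_1}\!dX\!\int\! dj\,(j-J)_+\,\partial_M\tilde\kappa+\left[\dot X_i\int dj\,(j-J)_+\,\tilde\kappa(X_i,j)\right]_{i=2}^{i=1}.$$

At fixed $(X,j)$ the variable $Y=X^2+j^2$ is fixed. Near $Y=0$, the function $Y^{3/2}\kappa$ is positive and analytic in $(Y,M)$. Near $Y=\infty$, the function $Y^{5/4}\kappa$ is positive and analytic in $(Y^{-1/4},M)$. Hence $|\partial_M\tilde\kappa|\le\text{const}\cdot\tilde\kappa$.

Moreover, $\int_0^\infty j\tilde\kappa\,dj=N(u)X/u$ is bounded, and $\dot X_2\to0$ by (20). Dominated convergence now gives

$$E_W\to D_h-D(b),\qquad \dot E_W\to\dot D_h-\dot D(b),\qquad D_h\equiv\int_{r_h}^\Lambda\frac{r\,dr}{\sqrt f}.\tag{31}$$

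Since $\dot D(b)=O(b^2)$ by (18), the wide limit of $\dot E_W$ is $\dot D_h$.

To compute it, split the integral for $D_h$ at $r_h+\epsilon$. The inner part contributes $O(\sqrt\epsilon)$ to $\dot D_h$. The outer part contributes $\int_{r_h+\epsilon}^\infty f^{-3/2}dr$ and a boundary term. The boundary term contains only half-integer powers of $\epsilon$, so it cancels the divergence and adds no constant. In the variable (10) the result is

$$\dot D_h=\frac{\mathcal F}{4\,\tau(r_h)^{3/2}\,r_h^{1/2}},\qquad \mathcal F=-2+\int_0^1\left[\frac{(1+t)^3(1-t)}{W^{3/2}}-1\right]\frac{dt}{t^{3/2}}.\tag{32}$$

We bound $\mathcal F$ in the Maxwell theory with $\alpha,\beta\ge0$. Convexity gives $W^{-3/2}\ge1-\frac32(W-1)$. The remaining integrals are elementary, and

$$\begin{aligned}U_0\mathcal F&\ge\frac{32}{35}U_0-\frac32\left(\frac{160}{63}U_1+\frac{416}{495}U_2+\frac{2272}{5005}U_3\right)\\&\ge-10.63+4.34\,\hat\alpha+5.30\,\hat\beta-9.25\,\hat q.\end{aligned}\tag{33}$$

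In the second line we inserted (11) and rounded each coefficient down. Each of them exceeds the corresponding coefficient of $(4U_0-22U_1)/5=-10.8+1.6\hat\alpha+5.2\hat\beta-14\hat q$. Therefore

$$\mathcal F>\frac15\left(4-22\,\frac{r_h\,\tau'(r_h)}{\tau(r_h)}\right).\tag{34}$$

In particular, the EWCS in the wide limit grows with temperature whenever the heat capacity $T\,ds/dT$ exceeds $11s$.

### D. The phase transitions

First, consider the first-order transition with $\alpha\ge0$ and $r_l=1$. Let $\Gamma(r)=\sqrt{\tau_0/\tau(r)}$, which equals 1 at both ends of $[r_s,1]$. We integrate (32) using $dM=\tau r\,dr$, apply (34), and integrate by parts. The jump $\Delta D_h$ from the small to the large brane obeys

$$20\sqrt{\tau_0}\,\Delta D_h>\int_{r_s}^1\sqrt r\,\left(4\Gamma+44\,r\Gamma'\right)dr=\int_{r_s}^1\sqrt r\,\left[4-62(\Gamma-1)\right]dr.$$

For $0\le e\le1/7$, convexity gives $(1-e)^{-1/2}\le1+3e/5$. Using (7), and $r^{-1/2}\le\sqrt3$ for $r\ge1/3$, we find

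$$\int_{r_s}^1\sqrt r\,(\Gamma-1)\,dr\le\frac{3\sqrt3}{20}(1-r_s)\int_{1/3}^1(1-r)(3r-1)\,dr=\frac{\sqrt3}{45}(1-r_s).$$

Also $\int_{r_s}^1\sqrt r\,dr\ge\frac23(1-r_s)$. Hence

$$20\sqrt{\tau_0}\,\Delta D_h>(1-r_s)\left(\frac83-\frac{62\sqrt3}{45}\right)>0.\tag{35}$$

On heating, the EWCS thus jumps up for wide, nearby strips. By Sec. V B it jumps down for narrow strips. The jump is analytic on the set where the wedges of both phases are connected, and this set is connected. Consequently, *at every point of the first-order line with $\alpha\ge0$, the jump of the EWCS vanishes on a surface separating narrow from wide configurations.*

Now consider the Maxwell critical point. With (12), $\mathcal F$ is strictly decreasing in $k$. It exceeds $4/5$ for $k\le1$ by (34), and it tends to $-\infty$ as $k\to\infty$ by monotone convergence. It therefore has exactly one zero $k_E$, and $k_E>1$. Combining this with Sec. IV gives Table I.

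| Configuration | Range of $k$ | MI | EWCS |
|---|---|---|---|
| narrow, any shape | all $k$ | decreases | decreases |
| wide limit | $k<k_I$ | increases | increases |
| wide limit | $k_I<k<k_E$ | decreases | increases |
| wide limit | $k>k_E$ | decreases | decreases |

*Table I. Behavior on heating through the Maxwell critical point. The thresholds $k_I<1/2$ and $k_E>1$ are the unique zeros of $\mathcal G$ and $\mathcal F$.*

The range $k_I<k<k_E$ contains all couplings with $0\le\alpha\le4r_c$. It includes the example $\alpha=\beta=1$ of [15], for which $k=4/(4+\sqrt6)$. For these couplings the opposite behavior holds for wide, nearby strips and fails for narrow ones.

Finally, consider an EBI critical point with $\alpha\ge0$ and $r_c=1$. The condition $\tau'(1)=0$ gives $\tau_c=3+\tilde\alpha$, where $\tilde\alpha=\alpha-\psi'(1)>0$. Compare it with the Maxwell brane that has $r_h=1$ and $(\alpha,\beta,Q)=(\tilde\alpha,3,0)$. This brane satisfies $\tilde\tau(1)=\tau_c$ and $2r^2\tilde\tau'=3(r^2-1)$.

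By (8), $\tau\le\tilde\tau$ for $r\ge1$. Hence $f\le\tilde f$ and $W\le\tilde W$. Equations (32) and (34) then give $\mathcal F\ge\tilde{\mathcal F}>4/5$. So $\dot D_h>0$ at every such critical point, for any strength of the Born-Infeld nonlinearity.

## VI. The critical behavior of the geometry-related quantities

Let $\mathcal O$ be $S$, $I$ or $E_W$ at a fixed configuration. We have shown that it is analytic in $M$ near $M_c$. If its first nonzero derivative there has order $n$, then (9) gives

$$\mathcal O-\mathcal O_c=\frac{A_0^n}{n!}\,\partial_M^n\mathcal O\big|_{M_c}\,(T-T_c)^{n/3}\left[1+O\!\left(|T-T_c|^{1/3}\right)\right].\tag{36}$$

For the HEE, $n=1$ at every width by (17). The amplitudes $\dot I$ and $\dot E_W$ are analytic on $\mathcal C$ and are nonzero for narrow strips. Their zero sets, which we call nodal sets, therefore have measure zero. This proves the exponent $1/3$ of [10, 15] for almost every configuration.

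If $\dot D_h>0$, however, $\dot E_W$ takes both signs. This happens for $k<k_E$ in the Maxwell theory and for $\alpha\ge0$ in the EBI theory. Every path in $\mathcal C$ from narrow strips to wide, nearby strips then crosses the nodal set, where $n\ge2$. The same is true of the MI for $k<k_I$. We now show that $n=2$ is attained in all these cases.

First, consider the EWCS. We need $D(w)$ at small $w$ to second order in the mass. Put $\ell=w/C_{1/2}$ and $\mu=(M-M_c)\ell^3$. At $r=1/(\ell\zeta)$ we have $f/r^2=1-2\mu\zeta^3+O(\ell)$, analytically in all variables. Hence

$$D(w,M)-D(w,M_c)=\ell^{-1}\,\Theta(\ell,\mu),$$

with $\Theta$ analytic near the origin. At $\ell=0$, equation (15) and the definition of $D$ become

$$1=\zeta_*\left(1+a_1\mu\zeta_*^3+a_2\mu^2\zeta_*^6+\cdots\right),\qquad \Theta=1-\frac1{\zeta_*}+\frac{\mu\zeta_*^2}2+\frac{3\mu^2\zeta_*^5}{10}+\cdots,$$

where $a_1=C_2/C_{1/2}=\eta/2$ and $a_2=3C_{7/2}/(2C_{1/2})=10\eta^2/(7\pi)$. Eliminating $\zeta_*$ gives

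$$\Theta(0,\mu)=\frac{1-\eta}2\,\mu+\left(\frac{3\eta^2}4-\frac{10\eta^2}{7\pi}-\frac\eta2+\frac3{10}\right)\mu^2+\cdots.\tag{37}$$

The two coefficients are approximately $-0.156$ and $0.152$. At $M=M_c$ we therefore have

$$\dot D(w)=-d_1w^2\,[1+O(w)],\qquad \ddot D(w)=d_2w^5\,[1+O(w)],\qquad d_1,d_2>0.\tag{38}$$

The analytic function $\dot D(w)$ is negative at small $w$ and tends to $\dot D_h>0$. It therefore has a zero $w_0>0$ of some *odd* order $n_1$. For every small $b$, the equation $\dot D(w)=\dot D(b)$ has a solution $w(b)$ near $w_0$, with $|w(b)-w_0|$ of order $b^{2/n_1}$. The configuration $a=c=[w(b)-b]/2$ lies in $\mathcal C$, because $b\to0$ while $a\to w_0/2$. It has

$$\dot E_W=0,\qquad \ddot E_W=\ddot D(w(b))-\ddot D(b).$$

By (38), $\ddot D$ is not identically zero, so it vanishes at $w_0$ to some finite order $n_2\ge0$. The two terms in $\ddot E_W$ are then of exact orders $b^{2n_2/n_1}$ and $b^5$. They could cancel only if $2n_2=5n_1$, which is impossible for odd $n_1$. Hence $\ddot E_W\ne0$ for all sufficiently small $b>0$.

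We also have $\partial_w\dot D\neq0$ at $w(b)$, since $w(b)$ is close to $w_0$ but different from it. Near this configuration the nodal set is therefore a smooth surface transverse to the plane $a=c$, and $\ddot E_W\ne0$ on it by continuity. On this two-parameter family,

$$\boxed{\;E_W-E_{W,c}\simeq\tfrac12A_0^2\,\ddot E_W\,|T-T_c|^{2/3},\qquad \ddot E_W\neq0.\;}\tag{39}$$

The deviation has the same sign on both sides of $T_c$, so the EWCS has a cusp-shaped extremum at the critical point.

Now consider the MI with $k<k_I$. The function $\Phi(c)=\dot S(c)-\dot p_hc$ is negative at small $c$ and tends to $\dot B>0$. By (21),

$$\dot I=\Phi(c)-\dot S(b)-\dot p_hb-\dot R(a)+\dot R(a+b+c).$$

Choose $c$ with $\Phi(c)>0$ and close to a positive zero of $\Phi$. The root $b_\infty$ of $\dot S(b)+\dot p_hb=\Phi(c)$ is then small enough that $I$ stays positive as $a\to\infty$.

Since $v>0$, we have $\partial_b\dot I<0$, and the nodal set is a smooth graph over $(a,c)$. By (22), it satisfies $b=b_\infty+O(ae^{-\lambda a})$ at large $a$. On this graph, (22) also gives

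$$\ddot I=\text{const}-\frac{\Xi_0\dot\lambda^2}{\lambda}\left(1-e^{-\lambda(b_\infty+c)}\right)a^2e^{-\lambda a}+O(ae^{-\lambda a}).\tag{40}$$

At the critical point $\dot T=0$ and $\dot r_h>0$, so $\dot\lambda\ne0$. Whether or not the constant vanishes, $\ddot I\neq0$ for all large $a$. The MI therefore also has exponent exactly $2/3$ on an open part of its nodal surface.

## VII. Discussion

We have solved the EWCS of unequal strips by quadratures and used the solution to study the phase transitions of massive gravity analytically. The exponent $1/3$ holds for the HEE at every width, and for the MI and EWCS at almost every configuration. For $\alpha\ge0$, however, the EWCS of narrow strips and that of wide strips respond to temperature with opposite signs. Between them lies a surface on which the first-order jump vanishes. At the critical point there is a corresponding surface, on an open part of which the exponent is $2/3$.

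The nodal surfaces have measure zero, so a scan over a few configurations will generally miss them. They still affect nearby configurations. Where $\dot E_W$ is small, the quadratic term exceeds the linear one for $|T-T_c|>|2\dot E_W/(A_0\ddot E_W)|^3$. The apparent exponent then crosses over from $2/3$ to $1/3$ only very close to $T_c$.

It was proposed in [19] that the relative growth rate of the MI exceeds that of the EWCS at thermodynamic transitions. As a statement about magnitudes, this fails here. At $k=k_I$ the wide limit gives $\dot I\to0$ and $\dot E_W\to\dot D_h>0$, while $I\simeq C_{1/2}^2/b$ and $E_W\simeq C_{1/2}/b$ remain comparable. Our results do not decide the signed form of that inequality.

Two further questions remain open. We have not excluded special points of the nodal surfaces where the second derivative also vanishes, which would raise the exponent to 1 or more. We have also not counted the sign changes at intermediate widths, so the MI may have nodes even for $k>k_I$. Equations (17), (27) and (29) reduce both questions to the study of explicit integrals.

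## References

[1] S. Ryu and T. Takayanagi, "Holographic derivation of entanglement entropy from AdS/CFT," arXiv:hep-th/0603001.

[2] T. Takayanagi and K. Umemoto, "Holographic entanglement of purification," arXiv:1708.09393.

[3] P. Nguyen, T. Devakul, M. G. Halbasch, M. P. Zaletel and B. Swingle, "Entanglement of purification: from spin chains to holography," arXiv:1709.07424.

[4] S. Dutta and T. Faulkner, "A canonical purification for the entanglement wedge cross-section," arXiv:1905.00577.

[5] K. Babaei Velni, M. R. Mohammadi Mozaffar and M. H. Vahidinia, "Some aspects of entanglement wedge cross-section," arXiv:1903.08490.

[6] N. Jokela and A. Pönni, "Notes on entanglement wedge cross sections," arXiv:1904.09582.

[7] M. Sahraei, M. J. Vasli, M. R. Mohammadi Mozaffar and K. Babaei Velni, "Entanglement wedge cross section in holographic excited states," arXiv:2105.12476.

[8] W. Fischler, A. Kundu and S. Kundu, "Holographic mutual information at finite temperature," arXiv:1212.4764.

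[9] P. Liu, Y. Ling, C. Niu and J.-P. Wu, "Entanglement of purification in holographic systems," arXiv:1902.02243.

[10] Z. Yang, J.-P. Wu and P. Liu, "Mixed-state entanglement and phase transitions in Einstein-Born-Infeld massive gravity," arXiv:2601.00071.

[11] Z. Yang, F.-J. Cheng, G. Fu, Y. Ling, P. Liu and J.-P. Wu, "Quantum criticality and mixed-state entanglement in holographic superconductor–insulator transitions," arXiv:2602.14446.

[12] D. Vegh, "Holography without translational symmetry," arXiv:1301.0537.

[13] R.-G. Cai, Y.-P. Hu, Q.-Y. Pan and Y.-L. Zhang, "Thermodynamics of black holes in massive gravity," arXiv:1409.2369.

[14] X.-X. Zeng, H. Zhang and L.-F. Li, "Phase transition of holographic entanglement entropy in massive gravity," arXiv:1511.00383.

[15] P. Liu, C. Niu, Z.-J. Shi and C.-Y. Zhang, "Entanglement wedge minimum cross-section in holographic massive gravity theory," arXiv:2104.08070.

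[16] N. Jokela, H. Ruotsalainen and J. G. Subils, "Limitations of entanglement entropy in detecting thermal phase transitions," arXiv:2310.11205.

[17] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer (1999).

[18] N. I. Gushterov, A. O'Bannon and R. Rodgers, "On holographic entanglement density," arXiv:1708.09376.

[19] Z. Yang, G. Ye, J.-P. Wu and P. Liu, "Diagnosing critical behavior in AdS Einstein-Maxwell-scalar theory via holographic entanglement measures," arXiv:2601.00069.
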